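\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{noitemsep,topsep=3pt,parsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{On Network Decomposition Without Randomness: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ghaffari and Kuhn proved that network decompositions can be computed
in $\poly(\log n)$ rounds with very little randomness, and also with a very
small error probability. We give a short, self-contained proof that uses no
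randomness and makes no error. Each node holds one integer, which repeatedly
goes up by $3$ or down by $4$, and the analysis follows one potential function.
\begin{itemize}
\item A single loop of $O(\log n)$ such steps produces a decomposition with
$O(\log n)$ colors, diameter $O(\log n)$ and congestion $1$, in $O(\log^4 n)$
rounds of the \CONGEST model.
\item Running a variant of the loop once per color gives $O(\log n)$ colors and
\emph{strong} diameter $O(\log n)$, in $O(\log^5 n)$ rounds of the \CONGEST
model.
\end{itemize}
The second result alone implies all five decomposition theorems of Ghaffari and
Kuhn. It also answers a question of Chang and Ghaffari.
\end{abstract}

\section{Introduction}

Network decomposition~\cite{AGLP89,LS93} governs the power of randomness in
local distributed graph algorithms. Once we can split a graph into a few classes
of non-adjacent low-diameter clusters, we can derandomize every efficient
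algorithm for a locally checkable problem~\cite{GKM17,GHK18}. In 2019, when no
efficient deterministic construction was known, Ghaffari and Kuhn~\cite{GK19}
studied how close to deterministic a randomized construction can be. Their main
result consists of the following statements, which are Theorems 3.1, 3.5, 3.6,
3.7 and 4.2 of their paper. The definitions appear in Section~\ref{sec:model}.

\begin{theorem}[Ghaffari and Kuhn]\label{thm:GK}
The following network decompositions can be computed, in
\textup{(A)--(C)} with high probability and in $\poly(\log n)$ rounds.
\begin{itemize}
\item[\textup{(A)}] Suppose that some nodes hold one independent random bit
each, and that every node is within $k=\poly(\log n)$ hops of one of them. In
\CONGEST, one can achieve $O(\log n)$ colors with diameter $k\poly(\log n)$ and
congestion $1$, and even with strong diameter $O(\log^2 n)$.
\item[\textup{(B)}] Suppose that each node has $\poly(\log n)$ random bits, and
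that these are only $\poly(\log n)$-wise independent. In \LOCAL, one can achieve
$\poly(\log n)$ colors and diameter.
\item[\textup{(C)}] Suppose that the only randomness is $\poly(\log n)$ shared
bits. In \CONGEST, one can achieve $O(\log n)$ colors, diameter $O(\log^2 n)$
and congestion $1$.
\item[\textup{(D)}] There are constants $c,\varepsilon>0$ such that for all
$\tau\ge\log^c n$, the following can be achieved in $\tau$ rounds with error
probability at most $n^{-2^{\varepsilon\log^2\tau}}$: in \CONGEST, $\tau$
colors, diameter $\tau$ and congestion $1$; in \LOCAL, $O(\log n)$ colors and
strong diameter $O(\log n)$.
\end{itemize}
\end{theorem}

This paper asks \emph{``is there one simple reason for all of these
statements?''} We first recall how they are proved today.

\subsection{An Overview of the Known Proofs}

\paragraph{The Original Arguments:} The proofs in~\cite{GK19} treat the four
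settings separately. They draw on ruling sets, the randomized decomposition of
Elkin and Neiman~\cite{EN16}, tail bounds under limited independence, a
reduction to conflict-free multicoloring, and shattering followed by a
$2^{O(\sqrt{\log n})}$-round deterministic decomposition.\footnote{Part (C) by
itself also follows from~\cite{EN16} by sampling a non-explicit table of seeds,
in the manner of Newman's theorem; see~\cite[Lemma 23]{BKO21}. This does not
give the other parts.}

\paragraph{Deterministic Ball Growing:} Soon afterwards, Rozho\v{n} and
Ghaffari~\cite{RG20} found a deterministic $\poly(\log n)$-round construction.
Since then, the natural way to prove Theorem~\ref{thm:GK} has been to ignore the
random bits. The trees of~\cite{RG20}, and those of its
refinement~\cite{GGR21}, may overlap, so they do not have congestion $1$. The
simplest construction we know of that avoids this is due to Rozho\v{n}, Haeupler
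and Grunau~\cite{RHG23}. It has three nested loops, over colors, identifier bits
and growth steps, and its analysis maintains a ruling, a separation and a
deletion invariant.

Its strong diameter is $O(\log^3 n)$, which is too large for (C), for the last
claim of (A), and for the last claim of (D). The first two of these need a
further \CONGEST algorithm that runs on top of an existing decomposition and
reaches diameter $O(\log^2 n)$~\cite{CG21,REGH22}. The third needs the \LOCAL
transformation of Awerbuch et al.~\cite{ABCP96}. This route to
Theorem~\ref{thm:GK} therefore combines three algorithms.

\paragraph{Derandomized Head Starts:} A second line of work derandomizes the
clustering of Miller, Peng and Xu~\cite{MPX13}, in which all nodes start a
breadth-first search with random head starts. Ghaffari et al.~\cite{GGHIR23}
obtain $O(\log n)$ colors and strong diameter $O(\log n\log\log\log n)$ in
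$\tilde O(\log^3 n)$ rounds of \CONGEST. Ghaffari and Grunau~\cite{GG24} obtain
diameter $O(\log n)$ in $\tilde O(\log^2 n)$ rounds of \LOCAL. These algorithms
are faster than ours, and their proofs are much longer.

\subsection{Our Contribution}

We give a deterministic \CONGEST construction with $O(\log n)$ colors and
diameter $O(\log n)$, in two versions. Both use only the two elementary lemmas
proved in Section~\ref{sec:model}, and neither uses the other.
\begin{itemize}
\item Theorem~\ref{thm:one} achieves congestion $1$, with a single loop that
never deletes a node. It implies everything in Theorem~\ref{thm:GK} except the
two claims about strong diameter.
\item Theorem~\ref{thm:strong} achieves strong diameter, with a slightly longer
proof. It implies all of Theorem~\ref{thm:GK}. Chang and Ghaffari~\cite{CG21}
asked for such an algorithm, and to our knowledge none was known.
\end{itemize}

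\paragraph{The Idea:} Give each node $u$ a head start $s(u)$, and let each node
$v$ join the tree of a center $u$ that maximizes $s(u)-\dist(u,v)$. Call this
maximum the \emph{height} of $v$. Now let each tree toss a fair coin, and either
add $3$ to its head starts or subtract $4$ from them. Head starts then drift
downwards. But a node with a neighbor in another tree has two chances. Its
height gains at least $3$ if its own tree goes up, and at least $1$ if only the
other tree goes up. Its expected gain is thus at least
$\frac32+\frac14-\frac44>0$. Since no height exceeds the largest head start, no
node can stay on a boundary for long. This calculation involves only the coins
of two adjacent trees, which makes it easy to choose the coins
deterministically.

\paragraph{What Is Borrowed:} Clustering by head starts comes
from~\cite{MPX13,EN16}. Fixing the head starts in deterministic steps appears
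in~\cite{REGH22,GGHIR23}. The latter paper, which uses potentials and pairwise
analysis, is the closest to ours in method. Lemma~\ref{lem:coins} is an instance
of a known technique: one step of the polynomial coloring of Linial~\cite{Lin92}
and Kuhn~\cite{Kuh09}, in the weighted form that Kawarabayashi and
Schwartzman~\cite{KS18} used for cut problems, followed by conditional
expectations; see also~\cite{GK21,FGGKR23}. We prove it in full. Letting a
topmost boundary node act for its whole subtree, as we do in
Section~\ref{sec:strong}, is taken from~\cite{RHG23}. What we believe to be new
is the two-sided walk of the head starts, and the potential that plays their
drift against that of the heights.

\section{Model and Preliminaries}\label{sec:model}

\noindent\textbf{Communication Model:} The network is a graph $G=(V,E)$ whose
nodes know an upper bound $n\ge2$ on $|V|$ and have distinct $b$-bit
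identifiers, for a known $b=O(\log n)$. In each synchronous round, neighbors
exchange one message. Messages have $O(\log n)$ bits in \CONGEST and any length
in \LOCAL. In a rooted forest of depth $D$, all roots can broadcast a message,
or learn the sum of $O(\log n)$-bit integers held in their trees, in $O(D)$
rounds.

\paragraph{Network Decomposition:} As in~\cite{GK19}, a \emph{decomposition}
with diameter $d$ partitions $V$ into colored clusters so that adjacent clusters
have different colors, and equips each cluster with a tree in $G$ of diameter at
most $d$ that contains it. It has \emph{congestion $1$} if the trees of each
color are node-disjoint. It has \emph{strong} diameter $d$ if each tree has no
nodes outside its cluster, which implies congestion $1$.

\paragraph{Head Starts and Heights:} Let $H$ be a graph in which each node $u$
has an integer \emph{head start} $s(u)$. The \emph{height} of a node $v$ is
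\[
  h(v)=\max_u\,\bigl(s(u)-\dist_H(u,v)\bigr).
\]
Thus $h(v)\ge s(v)$, and the heights of neighbors differ by at most $1$. If
$h(v)=s(v)$, then $v$ is a \emph{root}. Otherwise $v$ picks as its parent a
neighbor of height $h(v)+1$; the next node on a shortest path to a maximizer $u$
is one. This defines \emph{the forest} of $(H,s)$, which spans $H$.

A node $v$ at depth $j$ below a root $r$ has $h(v)=s(r)-j$, so $j\le s(r)-s(v)$.
Hence, if the head starts differ by at most $D$, the forest has depth at most
$D$. It is then found in $O(D)$ rounds: start from $h=s$, and $D$ times replace
each $h(v)$ by the maximum of $h(v)$ and the values $h(u)-1$ of its neighbors
$u$.

\paragraph{Moves:} In a \emph{move}, each tree $T$ chooses a \emph{coin}
$X_T\in\{0,1\}$. We write $X_v$ for the coin of the tree containing $v$. The new
head starts are
\[
  s'(v)=s(v)+7X_v-4,
\]
so coin $1$ means up by $3$, and coin $0$ means down by $4$. Let $h'$ denote the
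new heights.

\begin{lemma}\label{lem:move}
Let $v$ be a node of a tree $T$.
\begin{itemize}
\item[\textup{(a)}] We have $h'(v)\ge h(v)+7X_v-4$.
\item[\textup{(b)}] If $v$ or an ancestor of $v$ has a neighbor in a tree $T'$
with $X_{T'}=1$, then $h'(v)\ge h(v)+1$.
\end{itemize}
Each statement remains true if trees that it does not mention are deleted before
$h'$ is computed.
\end{lemma}
\begin{proof}
For (a), use the tree path from the root of $T$ to $v$. For (b), let $x\in T$ be
the node in question and let $y\in T'$ be its neighbor. By (a),
$h'(x)\ge h'(y)-1\ge h(y)+2\ge h(x)+1$. Along each edge of the tree path from
$x$ down to $v$, $h$ drops by exactly $1$ and $h'$ drops by at most $1$.
\end{proof}

\paragraph{Choosing the Coins:} Suppose that each node $v$ knows two
\emph{costs} $c_v(0)$ and $c_v(1)$, and holds at most one \emph{link}. This is a
pair $(v,u)$, where $u$ is a neighbor in another tree, together with a weight
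$w_v\ge0$. The link is \emph{cut} if $X_v=0$ and $X_u=1$. We assume that the
costs and weights become $O(\log n)$-bit integers when multiplied by a common
known factor. Fair coins would cut a quarter of the weight in expectation. An
eighth is enough for us.

\begin{lemma}\label{lem:coins}
In a forest of depth at most $D$, where $D\ge1$, one can deterministically
choose coins in $O(D\log^2 n)$ rounds of \CONGEST so that
\begin{equation}\label{eq:coins}
  \sum_v c_v(X_v)-\sum_{\textup{cut links }(v,u)}w_v
  \;\le\;
  \sum_v\frac{c_v(0)+c_v(1)}2-\frac18\sum_{\textup{links }(v,u)}w_v .
\end{equation}
\end{lemma}
\begin{proof}
Let $q$ be the smallest prime with $q\ge2b$, so $q=O(\log n)$. Let $f_T$ be the
polynomial over $\mathbb F_q$ whose coefficients are the identifier bits of the
root of $T$. Two distinct such polynomials agree on fewer than $b\le q/2$
points. By averaging, each $T$ can pick a point $a_T$ such that its links to
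trees $T'$ with $f_{T'}(a_T)=f_T(a_T)$ carry at most half of the weight leaving
$T$. It drops these links and takes the \emph{slot} $(a_T,f_T(a_T))$. Every kept
link joins trees with different slots.

Now allow coins in $[0,1]$, and let
\[
  F=\sum_v\bigl((1-X_v)\,c_v(0)+X_v\,c_v(1)\bigr)
    -\sum_{\text{kept links }(v,u)}w_v\,(1-X_v)X_u .
\]
Set all coins to $1/2$. Then $F$ is at most the right side of~\eqref{eq:coins}.
Go through the $q^2$ slots in order. In its slot, a tree $T$ sets $X_T=1$ if
$\partial F/\partial X_T<0$, and $X_T=0$ otherwise. No term of $F$ contains two
coins of one slot, so $F$ is jointly affine in these coins and does not
increase. At the end, $F$ is at least the left side of~\eqref{eq:coins}.

Neighbors tell each other their root identifiers, links and current coins. Then
finding $a_T$ takes $q$ sums over $T$, and each slot takes one sum and one
broadcast. The total is $O(q^2D)$ rounds.
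\end{proof}

\paragraph{Constants:} Throughout, $\lambda=1.01$. We use two numerical facts:
\begin{equation}\label{eq:constants}
  \alpha:=\frac{\lambda^{3}+\lambda^{-4}}2<0.996,
  \qquad
  \beta:=\frac{\lambda^{-3}+\lambda^{4}}2-\frac{\lambda^4-\lambda^{-1}}8<0.9993 .
\end{equation}
All head starts and heights will have absolute value $O(\log n)$. For
$|j|\le J=O(\log n)$, the number $10100^J\lambda^j$ is an $O(\log n)$-bit
integer, so our costs and weights will have the form required above.

\section{Congestion One in a Single Loop}\label{sec:one}

In this section, a node is colored as soon as it finds itself in the interior of
a tree. Its color is the time at which this happens.

\begin{theorem}\label{thm:one}
There is a deterministic $O(\log^4 n)$-round \CONGEST algorithm that computes a
decomposition with $O(\log n)$ colors, diameter $O(\log n)$ and congestion $1$.
\end{theorem}
\begin{proof}
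\textbf{Construction:} Let $K=\lceil1500\ln n\rceil$. Start with $s\equiv0$, and
let $U=V$ be the set of uncolored nodes. For $t=1,\dots,K$, do the following.
\begin{enumerate}
\item Compute the forest of $(G,s)$. Colored nodes take part as well.
\item Each node of $U$ whose neighbors all lie in its own tree takes color $t$
and leaves $U$. The nodes that do so in a tree $T$ form one cluster, whose tree
is $T$.
\item Each node still in $U$ links to a neighbor in another tree. Choose coins
by Lemma~\ref{lem:coins}, with the costs and weights given below, and make the
move.
\end{enumerate}

\smallskip\noindent\textbf{Correctness:} Adjacent nodes of color $t$ lie in the
same tree, hence in the same cluster. The trees of color $t$ belong to one
forest, so they are disjoint. Head starts differ by at most $7K$, so all trees
have depth at most $7K$, and the algorithm takes $O(K^2\log^2 n)$ rounds.

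\smallskip\noindent\textbf{Progress:} It remains to show that $U$ becomes empty.
Consider
\[
  \Psi=\sum_{v\in V}\lambda^{s(v)}+\sum_{v\in U}\lambda^{-h(v)} .
\]
Initially $\Psi\le2n$. While $U$ contains a node $v$, we have
$\Psi\ge\lambda^{h(v)}+\lambda^{-h(v)}\ge2$, because the root of $v$ has head
start at least $h(v)$. Step~2 does not increase $\Psi$. In step~3, use
\[
  c_v(X)=\lambda^{s(v)+7X-4}+\mathbf 1[v\in U]\,\lambda^{-(h(v)+7X-4)},
  \qquad
  w_v=(\lambda^4-\lambda^{-1})\,\lambda^{-h(v)} .
\]
By Lemma~\ref{lem:move}, after the move a node $v$ contributes at most
$c_v(X_v)$ to the potential, and at most $c_v(X_v)-w_v$ if its link is cut. So
the new potential $\Psi'$ is at most the left side of~\eqref{eq:coins}, which
gives
\[
  \Psi'\le\alpha\sum_{v\in V}\lambda^{s(v)}+\beta\sum_{v\in U}\lambda^{-h(v)}
  \le0.9993\,\Psi .
\]
After $K$ iterations, $\Psi\le2n\,e^{-0.0007K}<2$. Hence $U$ is empty.
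\end{proof}

\section{Strong Diameter}\label{sec:strong}

For strong diameter, a cluster must contain the paths from its nodes to its
root. We therefore build one color at a time, and let a tree leave the process
when a connected part of its interior is large. Since progress is now measured
by counting nodes, we replace $\lambda^{-h(v)}$ in the potential by $-h(v)$.

\begin{theorem}\label{thm:strong}
There is a deterministic $O(\log^5 n)$-round \CONGEST algorithm that computes a
decomposition with $O(\log n)$ colors and strong diameter $O(\log n)$.
\end{theorem}
\begin{proof}
Let $W$ be the set of uncolored nodes, and let $m=|W|\ge1$. We show how to put
at least $m/20$ of them into non-adjacent clusters of strong diameter
$O(\log n)$, in $O(\log^4 n)$ rounds. Doing this $\lceil20\ln n\rceil+1$ times,
each time with a new color, leaves no node uncolored.

\smallskip\noindent\textbf{Construction for One Color:} Let
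$L=\lceil\log_\lambda(100n)\rceil$ and $K=32(L+5)$. Start with $s\equiv0$, and
let $U=W$ be the set of active nodes. Repeat the following $K$ times.
\begin{enumerate}
\item Compute the forest of $(G[U],s)$. A node is a \emph{gate} if it has a
neighbor in another tree and none of its proper ancestors does. The subtrees
rooted at the gates are disjoint. What remains of a tree $T$ without them is its
\emph{core}. Call $T$ \emph{ripe} if its core has at least $|T|/10$ nodes.
\item Each gate of an unripe tree links to a neighbor in another tree. Choose
coins by Lemma~\ref{lem:coins}, with the costs and weights given below, and make
the move.
\item Each ripe tree with coin $0$ \emph{retires}: its core becomes a cluster,
and the whole tree leaves $U$.
\end{enumerate}

\smallskip\noindent\textbf{Correctness:} Head starts differ by at most $7K$. So
a nonempty core is itself a tree of depth at most $7K$, and the loop takes
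$O(K^2\log^2n)$ rounds. When $T$ retires, its core has no neighbor in
$U\setminus T$, and this set contains all other clusters formed at that time or
later. Hence the clusters are non-adjacent. They contain at least a tenth of the
retired nodes.

\smallskip\noindent\textbf{Progress:} It remains to show that at least $m/2$
nodes retire. Consider
\[
  \Phi=\sum_{v\in W}\bigl(\lambda^{s(v)}-h(v)\bigr),
\]
where a retired node keeps the height that it had before its last move and the
head start that it had after it. Initially $\Phi=m$. If $M$ is the largest
current head start in $W$, then all heights are at most $M+4$, so
$\Phi\ge\lambda^M-mM-4m$. The sequence $\lambda^M-mM$ is at least $-mL$ for
$M\le L$. From $M=L$ on, its increments $\lambda^M/100-m$ are nonnegative.
Therefore, at all times,
\begin{equation}\label{eq:floor}
  \Phi\ge-m(L+4).
\end{equation}

In step~2, let the weight of a link be $5$ times the size of the subtree rooted
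at its gate, and let
\[
  c_v(1)=(\lambda^3-1)\lambda^{s(v)}-3,
  \qquad
  c_v(0)=(\lambda^{-4}-1)\lambda^{s(v)}
         +4\cdot\mathbf 1[\text{the tree of $v$ is unripe}].
\]
The term of $v\in U$ in $\Phi$ increases by at most $c_v(X_v)$. This holds by
definition if $v$ retires, and by Lemma~\ref{lem:move}(a) otherwise. A cut link
leads from an unripe tree to a tree with coin $1$, and neither of these retires.
By Lemma~\ref{lem:move}(b), each node in the subtree of its gate then gains at
least $1$ in height, whereas $c_v(0)$ allowed for a loss of $4$. So the change
in $\Phi$ is at most the left side of~\eqref{eq:coins}.

We bound the right side tree by tree, using $\alpha<1$. A ripe tree $T$
contributes at most $-\frac32|T|$. In an unripe tree $T$, the subtrees of the
gates hold more than $\frac9{10}|T|$ nodes, so $T$ contributes at most
\[
  \frac{|T|}2-\frac18\cdot5\cdot\frac{9|T|}{10}=-\frac{|T|}{16}.
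\]
Thus an iteration that starts with active set $U$ lowers $\Phi$ by at least
$|U|/16$. If more than $m/2$ nodes were still active at the end, we would have
$\Phi<m-Km/32=-m(L+4)$, contradicting~\eqref{eq:floor}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:GK}}]
Run the algorithm of Theorem~\ref{thm:strong}. It works in both models, reads no
random bits and never fails. Its output has $O(\log n)$ colors, strong diameter
$O(\log n)$ and hence congestion $1$, which meets every requirement in (A)--(C).
For (D), take $c$ large enough that $\log^c n$ bounds its running time, its
number of colors and its diameter. Wherever strong diameter is not required,
Theorem~\ref{thm:one} serves equally well.
\end{proof}

\paragraph{Remark:} Ghaffari and Kuhn pass from decompositions to all locally
checkable problems through the following result of~\cite{GKM17,GHK18}. Suppose
that, in $\poly(\log n)$ rounds of \LOCAL, a problem can be solved with high
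probability and its solutions can be checked deterministically. Then it can be
solved deterministically in $\poly(\log n)$ rounds, given a decomposition with
$\poly(\log n)$ colors and diameter of the power graph $G^r$, for a suitable
$r=\poly(\log n)$. Either of our algorithms can be run on $G^r$ in \LOCAL with a
slowdown of $r$, so these consequences follow in the same way. The side results
of~\cite{GK19} on zero-round splitting (Lemma 3.4) and on turning a tiny error
probability into determinism for general problems (Lemma 4.1 and Theorems 4.3
and 4.6) are separate from Theorem~\ref{thm:GK}. We neither use nor reprove
them.

\end{document}
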